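# Induction principles relative to arbitrary functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an induction principle relative to every functor into the syntax of every type theory in the sense of Uemura. Its hypotheses are necessary and sufficient, and the resulting section is unique. No universal property of the domain of the functor is used. We then determine, in any Grothendieck topos, when a method for variables is the only additional input needed: these situations are classified by the topos of presheaves over renamings. For function types and booleans, the converse for functors can be tested on displayed models without context extensions. For general theories, that restricted test can depend on the generalized continuum hypothesis. As an application, we use induction relative to weakenings to prove normalization for dependent type theories with non-linear equations.

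## 1 Introduction

#### Relative induction principles

An induction over the syntax $\mathcal S$ of a type theory often has a conclusion that concerns only certain contexts and substitutions. Bocquet, Kaposi and Sattler [1] record this choice as a functor $F:\mathcal C\to\mathcal S$, called a figure shape by Sterling [7]. The motives and methods form a *displayed model without context extensions* over $F$, and the conclusion is a *relative section*.

They construct relative sections for four functors. Two go into a theory $\mathcal T_{\Pi,\mathsf{Bool}}$ of functions and booleans, and two into cubical type theory. These principles were reformulated by internal sconing in [2], and Uemura [6] treats renamings for $\infty$-type theories. Bocquet's thesis [3] extends relative induction to arbitrary second-order generalized algebraic theories. We have not been able to consult its text, and rely on the account in [4, §5], where it is used over renamings.

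The proofs in [1, 2] use the initiality of $\mathcal C$ among suitably structured categories, so each new functor requires a new argument. In particular, the category of weakenings is left open in [1].

#### Arbitrary functors

We show that the initiality of $\mathcal C$ is unnecessary. Call *atoms* the terms obtained from variables by substituting along morphisms of $\mathcal C$. A method for atoms determines at most one relative section. That section exists exactly when one equation holds for each atom that is not a variable.

| Functor | Equations on the method | Status in [1] |
|---|---|---|
| Empty context; renamings | none | proved |
| Cartesian cubes; cubical atomic contexts | endpoints | proved |
| Renamings of intensional type theory, mapped into extensional type theory | none | used in a sketch |
| Weakenings | none | open |
| Affine cubes | endpoints | not treated |
| Any functor | one per non-variable atom | not treated |

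#### Classifying toposes

It is natural to ask which functors need no equations. We answer this for models internal to any Grothendieck topos. The equation-free principle holds exactly for the inverse images of the syntax over the category $\mathbf{Ren}$ of renamings. Thus $\mathbf{Ren}$, defined in [1] by an initiality property, is also the universal target of such principles. For one closed sort with no operations, this reduces to the classical description of the object classifier [10].

#### Categorical gluing

We take from [1] the passage from motives and methods to a glued model, and from [2] the use of internal first-order models. We present the latter by Uemura's functorial semantics [5]. The recursion in Lemma 6 is the construction of the identity environment in normalization by evaluation [8, 9]. The free model of Lemma 17 is analogous to the cofibrant replacement in Garner's small object argument [11].

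#### Contributions

Our main results are the principle for arbitrary functors (Theorem 7) and the classification (Theorem 8). To our knowledge both are new. The classification quantifies over all displayed models. Theorem 10 shows that, for functors into the syntax of $\mathcal T_{\Pi,\mathsf{Bool}}$, the displayed models of [1] already force the answer. Proposition 11 shows that one cannot restrict to those models in general. Section 4 contains the applications, and the longer proofs are in the appendices.

## 2 Internal models and displayed models

- We work in ZFC. When a displayed model mentions a universe of presheaves, we assume a Grothendieck universe containing the given data.
- "Topos" means Grothendieck topos. Arguments about elements in a topos are read in its internal logic.
- A functor is *lex* if it preserves finite limits. The restriction of an element $x$ of a presheaf along $f$ is written $x[f]$.

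### 2.1 Type theories, contexts and renamings

A *type theory* is a small category $\mathcal T$ with finite limits and a family of exponentiable morphisms $\partial:\mathsf{Tm}_k\to\mathsf{Ty}_k$, its *representable sorts*. The finite composites of their pullbacks are the *representable maps*. Every small representable map category of [5] has this form. We omit the index $k$. Variables and atoms are implicitly indexed by it, and all maps between them preserve it.

A signature of sorts, operations with binders, and equations presents a type theory. Functors out of it that preserve finite limits, representable maps and pushforwards along them correspond, up to isomorphism, to interpretations of the signature [5, §5].

A *context* is built from the terminal object $\diamond$ by a finite list of extensions $\Gamma.A$, where $\Gamma.A$ is a chosen pullback of $\partial$ along $A:\Gamma\to\mathsf{Ty}$. Contexts and the morphisms of $\mathcal T$ between them form a category $\mathcal S$. Up to equivalence it is the base of the biinitial model, in which $X\in\mathcal T$ is interpreted by $\mathcal T(-,X)$ [5, §6].

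The set $\mathsf{Var}(\Gamma)$ of *variables* is the set of positions in the list $\Gamma$. A variable $x$ determines a term $q_x:\Gamma\to\mathsf{Tm}$ of type $\partial q_x$, and these terms are jointly monic.

A *renaming* $r:\Delta\to\Gamma$ is a morphism together with a function $x\mapsto x[r]$ from $\mathsf{Var}(\Gamma)$ to $\mathsf{Var}(\Delta)$ such that $q_xr=q_{x[r]}$. It is determined by this function. A renaming into $\Gamma.A$ is a pair $(r,x)$ with $\partial q_x=Ar$. We write $J:\mathbf{Ren}\to\mathcal S$ for the forgetful functor.

### 2.2 Displayed models

**Definition 1.** An *internal model* in a topos $\mathcal E$ is a lex functor $N:\mathcal T\to\mathcal E$. A *displayed model* over $N$ is an internal model $M$ with a natural transformation $\pi:M\to N$. A *section* is a natural transformation $s:N\to M$ with $\pi s=1$.

In $\mathbf{Set}$, internal models are equivalent to democratic models [5, §7]. We write $a\cdot x$ for the action of a morphism $a$ of $\mathcal T$ on an element $x$ of an internal model.

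A functor $F:\mathcal C\to\mathcal S$ from a small category gives an internal model in $\mathbf{Psh}(\mathcal C)$:
$$N_FX=\mathcal T(F-,X).$$
A displayed model *over $F$* means one over $N_F$.

Displayed models are usually obtained from the Artin gluing $\mathcal E\downarrow N$, whose objects are maps $X'\to NX$. Its finite limits are computed componentwise. Declare a map representable when its image in $\mathcal T$ is representable.

Pushforwards have the usual logical-relation description. Suppose that $B'\to A'\to Y'$ lies over $B\to A\to Y$, with $A\to Y$ representable. The pushforward lies over $\Pi_AB$ and consists of triples $(y',b,b^\bullet)$ such that:

- $b\in N(\Pi_AB)$ lies over the image of $y'\in Y'$;
- $b^\bullet$ sends each $a'\in A'$ over $y'$ to an element of $B'$ over $a'$, whose image in $NB$ is the value of $b$ at the image of $a'$.

The universal property follows by currying in $\mathcal T$ and $\mathcal E$, since $N$ preserves pullbacks.

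**Definition 2.** A *displayed model without context extensions* over $N$ is a section of the projection $(\mathcal E\downarrow N)\to\mathcal T$ preserving finite limits and pushforwards along representable maps.

It has the form $X\mapsto(MX\to NX)$, so it is in particular a displayed model. For a signature, it amounts to a motive for each sort and a method for each operation, subject to the equations. Over $N_F$, the description of pushforwards makes this the definition of [1].

### 2.3 Relative sections

**Lemma 3.** *Sections of a displayed model $M$ over $F$ correspond to families $\alpha_c\in M(Fc)(c)$ such that $\pi\alpha_c=\mathrm{id}_{Fc}$ and*
$$\alpha_c[f]=Ff\cdot\alpha_d\qquad\text{for all }f:d\to c.\tag{1}$$
*The correspondence is given by $s_c(a)=a\cdot\alpha_c$.*

*Proof.* Apply the Yoneda lemma to $\mathcal T(Fc,-)$. Equation (1) expresses naturality in $c$. ∎

For a displayed model without context extensions, the section $S_0$ of the glued model in [1] is $\Gamma\mapsto(M\Gamma\to N_F\Gamma)$. The families of Lemma 3 are therefore the relative sections of [1].

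Naturality of $s$ on $\mathcal T$ supplies the computation rules. For the operation $\Pi$ and for evaluation of a binder, it gives
$$s(\Pi\,A\,B)=\Pi^\bullet(sA)(sB),\qquad (sB)(sa)=s(B[a]).\tag{2}$$

## 3 Relative induction principles

We fix an arbitrary type theory $\mathcal T$.

### 3.1 Atoms and methods

**Definition 4.** *Atoms* for an internal model $N$ consist of an object $V$ and a map $\mathsf{var}:V\to N\mathsf{Tm}$. We put $\mathsf{ty}\,v=\partial\cdot\mathsf{var}\,v$.

A *method* on a displayed model $M$ is a map $\mathsf{var}^\bullet$ from a subobject of $V\times_{N\mathsf{Ty}}M\mathsf{Ty}$ to $M\mathsf{Tm}$ such that
$$\pi\,\mathsf{var}^\bullet(v,A^\bullet)=\mathsf{var}\,v,\qquad \partial\cdot\mathsf{var}^\bullet(v,A^\bullet)=A^\bullet.$$
It is *total* if it is defined everywhere. A section $s$ *computes* if, for every $v\in V$,
$$s(\mathsf{var}\,v)=\mathsf{var}^\bullet(v,s(\mathsf{ty}\,v)).$$
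An equation involving $\mathsf{var}^\bullet$ always includes the assertion that it is defined.

**Definition 5.** An *environment* $\rho\in\mathsf{Env}\,\Gamma$ consists of $|\rho|\in N\Gamma$ and an atom $\rho_x$ for each variable $x$ of $\Gamma$, with $\mathsf{var}\,\rho_x=q_x\cdot|\rho|$. A *lift* of $\rho$ is an element $\gamma\in M\Gamma$ over $|\rho|$ such that
$$q_x\cdot\gamma=\mathsf{var}^\bullet(\rho_x,\partial q_x\cdot\gamma)\qquad\text{for all }x\in\mathsf{Var}(\Gamma).$$

An environment is determined by its atoms. Environments form a functor $\mathsf{Env}:\mathbf{Ren}\to\mathcal E$, with $|r\rho|=r\cdot|\rho|$ and $(r\rho)_x=\rho_{x[r]}$.

**Lemma 6.** *An environment has at most one lift, and exactly one if the method is total. If $\gamma$ lifts $\rho$ and $r$ is a renaming, then $r\cdot\gamma$ lifts $r\rho$.*

*Proof.* Use induction on the context, starting from $M\diamond=1$. An element of $M(\Gamma.A)$ is a pair $(\gamma,t)$ with $\partial\cdot t=A\cdot\gamma$. It lifts $(\rho,v)$ exactly when $\gamma$ lifts $\rho$ and $t=\mathsf{var}^\bullet(v,A\cdot\gamma)$.

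For the last claim, the equation for $r\cdot\gamma$ at $x$ is the equation for $\gamma$ at $x[r]$. ∎

### 3.2 The principle relative to an arbitrary functor

Atoms $V$ for $N_F$ *name the variables* if, for every $c$ and $x\in\mathsf{Var}(Fc)$, we are given $e_{c,x}\in V(c)$ with $\mathsf{var}\,e_{c,x}=q_x$. These names need not be compatible with the morphisms of $\mathcal C$. They form an environment $e_c\in\mathsf{Env}(Fc)(c)$ over the identity.

Every functor has such atoms. The canonical choice is the subpresheaf $V_F\subseteq N_F\mathsf{Tm}$ consisting of the terms $q_x\circ Ff$.

**Theorem 7 (Induction principle relative to any functor).** *Let $F:\mathcal C\to\mathcal S$ be a functor, let $V$ name the variables, and let $M$ be a displayed model over $F$.*

1. *Given a method, at most one section computes. Such a section exists if and only if each $e_c$ has a lift $\alpha_c$ and*
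$$(\mathsf{var}\,v)\cdot\alpha_c=\mathsf{var}^\bullet\bigl(v,(\mathsf{ty}\,v)\cdot\alpha_c\bigr)\tag{3}$$
*for each $v\in V(c)$ that is not one of the names $e_{c,x}$. For a total method, the lifts always exist.*
2. *If $V=V_F$, it suffices to check (3) on the atoms $q_x\circ Ff$ with $f$ in a set of generating morphisms of $\mathcal C$.*
3. *Every section of $M$ arises in this way from some method.*

*Proof.* (1) If $s$ computes, then $s_c(\mathrm{id})$ lifts $e_c$, and (3) is its computation rule. Lemmas 3 and 6 give uniqueness.

Conversely, assume the stated conditions. Equation (3) holds for the names by the definition of a lift, so it holds for all atoms. Let $f:d\to c$. Since the method is a map of presheaves, $\alpha_c[f]$ lifts $e_c[f]$. The atom $e_{c,x}[f]$ has underlying term $q_x\circ Ff$, so its instance of (3) reads
$$q_x\cdot(Ff\cdot\alpha_d)=\mathsf{var}^\bullet\bigl(e_{c,x}[f],\ \partial q_x\cdot(Ff\cdot\alpha_d)\bigr).$$
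Hence $Ff\cdot\alpha_d$ also lifts $e_c[f]$. Uniqueness of lifts gives equation (1), and Lemma 3 gives a section. It computes by (3).

(2) The same argument proves equation (1) for the generators, and that equation is closed under identities and composition. The atoms on which the resulting section computes form a subpresheaf containing the variables. This subpresheaf is all of $V_F$.

(3) Given $s$, define the method on the pairs $(v,s(\mathsf{ty}\,v))$, with value $s(\mathsf{var}\,v)$. ∎

The principles of [1] concern global displayed models. Theorem 7 also covers models depending on a parameter in a presheaf $Z$: apply it to $\int Z\to\mathcal C\to\mathcal S$. By uniqueness, the sections commute with changes of parameter.

### 3.3 Principles without equations

Pairs $(N,V)$ of an internal model and atoms form a category, whose morphisms commute with $\mathsf{var}$. Inverse image functors act on pairs. In $\mathbf{Psh}(\mathbf{Ren})$ we have the pair $(N_J,\mathsf{Var})$.

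**Theorem 8 (Classification).** *For a pair $(N,V)$ in a topos $\mathcal E$, the following are equivalent.*

- *(a) Every displayed model over $N$ with a total method has a section that computes.*
- *(b) Every such model has exactly one section that computes.*
- *(c) There is a geometric morphism $g:\mathcal E\to\mathbf{Psh}(\mathbf{Ren})$ with $(N,V)\cong g^*(N_J,\mathsf{Var})$.*

*Moreover, $g\mapsto g^*(N_J,\mathsf{Var})$ is an equivalence from the category of these geometric morphisms to the category of pairs satisfying (a).*

When these conditions hold, we call $V$ a *basis* of $N$. Bases are preserved by inverse images. In particular, the equation-free principle remains valid after sheafification for any Grothendieck topology.

**Corollary 9.** *Let $F:\mathcal C\to\mathcal S$ have atoms $V$ with every $V(c)$ finite. Then $V$ is a basis if and only if every pair $(\mathcal T(Fc,-),V(c))$ is a retract of a pair $(\mathcal T(\Gamma,-),\mathsf{Var}(\Gamma))$.*

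*Suppose also that renamings that are injective on variables act injectively on types. Then $V$ is a basis if and only if $(N_F,V)\cong(N_{JK},K^*\mathsf{Var})$ for some functor $K:\mathcal C\to\mathbf{Ren}$. In that case $F\cong JK$.*

### 3.4 Testing on displayed models without context extensions

For the theory $\mathcal T_{\Pi,\mathsf{Bool}}$ of [1], we can find the exact range of the principles using only the displayed models of that paper. This theory has $\Pi$-types with $\beta$ and $\eta$, and booleans with a dependent eliminator and its two $\beta$-rules.

**Theorem 10.** *Let $F$ be any functor into the syntax of $\mathcal T_{\Pi,\mathsf{Bool}}$.*

1. *Every displayed model without context extensions over $F$ has a section if and only if $F$ is constant at $\diamond$.*
2. *Let $V$ name the variables. Every displayed model without context extensions over $F$ with a total method has a section that computes if and only if $F=JK$ and $V\cong K^*\mathsf{Var}$, as atoms, for some $K:\mathcal C\to\mathbf{Ren}$.*

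No comparable syntactic criterion is available for all type theories.

**Proposition 11.** *There are a finitely presented type theory and a functor $F:1\to\mathcal S$ for which the statement "every displayed model without context extensions over $F$ has a section" is equivalent to the generalized continuum hypothesis.*

## 4 Applications

### 4.1 Renamings and cubes

**Corollary 12.** *Let $K:\mathcal C\to\mathbf{Ren}$ be any functor. Every displayed model over $JK$ with a total method for $K^*\mathsf{Var}$ has a unique section that computes.*

*Proof.* Every atom is a name, so Theorem 7 imposes no equations. ∎

This includes the empty context, renamings, and the renamings of intensional type theory mapped into extensional type theory. In [1], the method over $\mathbf{Ren}$ may also consult the section constructed so far. Appendix A.6 extends this variant to every basis.

For cartesian or affine cubes mapped into cubical type theory, take the interval variables and the endpoints as atoms. Equations (3) then say that the method sends $0,1$ to $0^\bullet,1^\bullet$. Passing to cubical atomic contexts adds term variables as atoms, and adds no equations.

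### 4.2 Weakenings and non-linear equations

Let $\mathbf{Wk}\subseteq\mathbf{Ren}$ consist of the renamings that are strictly increasing on variables. Corollary 12 gives the induction principle relative to weakenings, for every type theory. It is suggested in [1] that weakenings should accommodate non-linear equations, and we confirm this.

Let $\mathbb A$ be a finitely presented single-sorted algebraic theory, such as that of groups. Extend $\mathcal T_{\Pi,\mathsf{Bool}}$ to a theory $\mathcal T_{\mathbb A}$ by adding:

- large elimination $\mathsf{If}:\mathsf{Tm}\,\mathsf{Bool}\to\mathsf{Ty}\to\mathsf{Ty}\to\mathsf{Ty}$, with $\mathsf{If}\ \mathsf{true}\ A\ B=A$ and $\mathsf{If}\ \mathsf{false}\ A\ B=B$;
- a type $\mathsf G$ whose terms carry the operations of $\mathbb A$ and satisfy its equations definitionally;
- an operation $\mathsf{eq}_A:\mathsf{Tm}\,A\to\mathsf{Tm}\,A\to\mathsf{Tm}\,\mathsf{Bool}$ at every type, with $\mathsf{eq}_A\,a\,a=\mathsf{true}$.

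**Theorem 13.** *Every type and term of $\mathcal T_{\mathbb A}$ has a unique normal form, as defined in Appendix B. Equality of types and terms is decidable if and only if the equational theory of $\mathbb A$ is decidable.*

Algebraic equations in conversion have been studied in [13, 14], and the use of free algebras in normalization by evaluation follows [15]. We believe that [3] also treats strict algebraic structures, and claim no novelty for that ingredient.

Weakenings matter for $\mathsf{eq}$, which resembles the reflexive cast rule of [16]. For distinct variables $x,y$, the term $\mathsf{eq}\,x\,y$ is neutral, but a renaming sends it to $\mathsf{true}$. Over weakenings this cannot happen, so we do not need the stabilized neutrals of [17].

### 4.3 Conservativity

The functors proposed in [1] for conservativity come from morphisms of type theories $j:\mathcal T_0\to\mathcal T$. For these, the hypotheses can be organized by the operations of $\mathcal T_0$.

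Let $F:\mathcal S_0\to\mathcal S$ be induced by $j$, and let $M$ be displayed over $F$. Put $N_0X=\mathcal T_0(-,X)$ and $M_0=N_0\times_{N_Fj}Mj$. Let $R\subseteq M_0$ be a lex subfunctor. By Definition 2, predicates on the sorts of $\mathcal T_0$ that are closed under its operations give such an $R$.

**Proposition 14.** *Suppose that $R\mathsf{Tm}\to N_0\mathsf{Tm}\times_{N_0\mathsf{Ty}}R\mathsf{Ty}$ is invertible. Then $M$ has a unique section $s$ such that $(a,s(ja))\in R$ for every element $a$ of $N_0$.*

*Proof.* The hypothesis gives $R(\Gamma.A)\cong R\Gamma\times_{N_0\mathsf{Ty}}N_0\mathsf{Tm}$. By induction, $R\Gamma\to N_0\Gamma$ is invertible for every context. Let $(\mathrm{id}_c,\alpha_c)$ be the preimage of $\mathrm{id}_c$.

For $f:d\to c$, both $(f,\alpha_c[f])$ and $(f,Ff\cdot\alpha_d)$ belong to $R$, so equation (1) holds. The resulting section satisfies $(a,s(ja))=a\cdot(\mathrm{id}_c,\alpha_c)\in R$. Taking $a=\mathrm{id}_c$ proves uniqueness. ∎

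## 5 Future work

The category $\mathcal C$ is now unrestricted, but the binders of the theory itself are still cartesian. Theories with affine binders or modal operations on contexts lie outside Section 2. Treating them would require a version of Lemma 6 for those context formers.

We would also like to have Theorem 8 for $\infty$-type theories, and to use its instances in sheaves to study booleans with an $\eta$-rule.

## A Constructions and Proofs

### A.1 Environments are flat

We use Diaconescu's theorem [10, VII.7–9]. A functor $P:\mathcal D\to\mathcal E$ is *flat* if the following hold internally:

1. Some $Pd$ is inhabited.
2. Any two elements, of $Pd$ and $Pd'$, are images of a common element.
3. If $r\rho=r'\rho$ for parallel $r,r'$, then $\rho=t\xi$ for some $t,\xi$ with $rt=r't$.

Restriction of $g^*$ along the Yoneda embedding $\mathsf y$ is an equivalence from geometric morphisms $g:\mathcal E\to\mathbf{Psh}(\mathcal D)$ to flat functors. Its inverse sends $P$ to $-\otimes P$.

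Internally, the elements of $X\otimes P$ are classes $[x,\rho]$, subject to $[x[r],\rho]=[x,r\rho]$. Two classes $[x,\rho]$ and $[x',\rho']$ agree exactly when there are $r,r',\xi$ with $r\xi=\rho$, $r'\xi=\rho'$ and $x[r]=x'[r']$. This last fact holds because $-\otimes P$ preserves the pullback of $x$ and $x'$.

Fix any pair $(N,V)$ in $\mathcal E$.

**Lemma 15.** *Let $x,y$ be variables of $\Gamma$ with $\partial q_x=\partial q_y$. There is a renaming $t:\Theta\to\Gamma$ with $x[t]=y[t]$ such that every environment $\rho$ with $\rho_x=\rho_y$ has the form $t\xi$.*

*Proof.* If $x=y$, take the identity. Otherwise assume that $x$ precedes $y$, and write $\Gamma=\Gamma_0.B.\Xi$, where $y$ is the variable of type $B$. We cannot simply delete $y$, since the equality of the two types may depend on $y$ or on $\Xi$.

Let $p:\Gamma\to\Gamma_0$ be the projection. Since $\partial q_x=Bp$, we have a renaming $u=(p,x):\Gamma\to\Gamma_0.B$. Put $\Theta=\Gamma.\Xi[u]$. This is the pullback in $\mathcal T$ of the projection $\Gamma\to\Gamma_0.B$ along $u$.

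Let $t:\Theta\to\Gamma$ act as $u$ on the variables of $\Gamma_0.B$, and send the variables of $\Xi$ to their new copies. Then $x[t]=y[t]$, and
$$\mathsf{Env}\,\Theta\cong\mathsf{Env}\,\Gamma\times_{\mathsf{Env}(\Gamma_0.B)}\mathsf{Env}\,\Gamma,$$
with $t$ acting as the second projection. If $\rho_x=\rho_y$, then $u\rho$ and the projection of $\rho$ have the same atoms. We may therefore take $\xi=(\rho,\rho)$. ∎

**Lemma 16.** *The functor $\mathsf{Env}$ is flat.*

*Proof.* We have $\mathsf{Env}\,\diamond=1$, and concatenation of contexts gives the second condition.

For the third, suppose that $r\rho=r'\rho$. If $r\ne r'$, let $z$ be the first variable of their codomain on which they differ. The type of $z$ depends only on earlier variables, so $z[r]$ and $z[r']$ have the same type. They also carry the same atom of $\rho$.

Lemma 15 gives $\rho=t\xi$ such that $rt$ and $r't$ agree up to and including $z$. We still have $rt\xi=r't\xi$, so we can repeat the argument. It ends after at most one step per variable of the codomain. ∎

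### A.2 The initial displayed model with a method

Put $(Q,W)=(N_J,\mathsf{Var})\otimes\mathsf{Env}$. By Lemma 16, this is an inverse image of $(N_J,\mathsf{Var})$, and in particular $Q$ is lex. There is a morphism of pairs $\varepsilon:(Q,W)\to(N,V)$, natural in $(N,V)$, given by
$$\varepsilon[a,\rho]=a\cdot|\rho|\quad(a:\Gamma\to X),\qquad \varepsilon[x,\rho]=\rho_x\quad(x\in\mathsf{Var}(\Gamma)).$$

**Lemma 17.** *The map $W\to V\times_{N\mathsf{Ty}}Q\mathsf{Ty}$ is invertible, and so equips $Q$ with a total method. For every displayed model $M$ with a total method, there is a unique morphism $Q\to M$ over $N$ that preserves the methods.*

*Proof.* The map sends $[x,\rho]$ to $(\rho_x,[\partial q_x,\rho])$. Given $(v,[A,\rho])$ in its codomain, we have $(\rho,v)\in\mathsf{Env}(\Gamma.A)$. If $z$ is the last variable of $\Gamma.A$, then $[z,(\rho,v)]$ is a preimage.

Suppose that two elements have the same image. By the description of equality in $Q\mathsf{Ty}$, we can represent them as $[x,\rho]$ and $[y,\rho]$ with $\partial q_x=\partial q_y$. We also have $\rho_x=\rho_y$. Lemma 15 gives
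$$[x,\rho]=[x[t],\xi]=[y[t],\xi]=[y,\rho].$$
The map is therefore invertible. The resulting method is
$$\mathsf{var}^Q(v,[A,\rho])=[q_z,(\rho,v)],$$
and it satisfies $\mathsf{var}^Q(\rho_x,[\partial q_x,\rho])=[q_x,\rho]$. Thus $[\mathrm{id},\rho]$ is the lift of $\rho$ in $Q$.

Write $\theta\rho$ for the lift of $\rho$ in $M$. A morphism $h$ over $N$ that preserves methods also preserves lifts, so it must satisfy
$$h[a,\rho]=a\cdot\theta\rho.\tag{4}$$
This formula is well defined by Lemma 6. It is natural on $\mathcal T$ and lies over $N$. Finally,
$$h\,\mathsf{var}^Q(v,[A,\rho])=q_z\cdot\theta(\rho,v)=\mathsf{var}^\bullet(v,A\cdot\theta\rho),$$
so it preserves the methods. ∎

### A.3 The classification

*Proof of Theorem 8.* We show that each condition is equivalent to the invertibility of $\varepsilon:Q\to N$.

The model $N$, displayed over itself, has the total method $(v,A)\mapsto\mathsf{var}\,v$. Sections that compute are exactly the method-preserving morphisms from $N$ over $N$. If $\varepsilon$ is invertible, Lemma 17 therefore gives (b), and hence (a).

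Conversely, (a) gives a computing section $s:N\to Q$. The endomorphism $s\varepsilon$ lies over $N$ and preserves the method. It is the identity by Lemma 17, so $\varepsilon$ is invertible.

If $\varepsilon:Q\to N$ is invertible, so is $W\to V$ by Lemma 17. This gives (c).

For the converse, the environment functor of $(N_J,\mathsf{Var})$ is $\mathsf y$, by the definition of renamings. Environments are constructed by finite limits, so the environment functor of $g^*(N_J,\mathsf{Var})$ is $g^*\mathsf y$. For this pair, $\varepsilon$ is the canonical isomorphism $(N_J,\mathsf{Var})\otimes g^*\mathsf y\cong g^*(N_J,\mathsf{Var})$.

These natural isomorphisms also show that $(N,V)\mapsto-\otimes\mathsf{Env}$ is inverse to the functor in the statement. ∎

*Proof of Corollary 9.* The map $\varepsilon$ is computed pointwise, so being a basis can be checked at each $c$. Call $(\mathcal T(\Gamma,-),\mathsf{Var}(\Gamma))$ a *standard pair*. It satisfies (c), since evaluation at $\Gamma$ is an inverse image functor. By naturality, $\varepsilon$ is also invertible on its retracts.

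Conversely, suppose that $V(c)$ is a finite basis. By flatness and surjectivity of $\varepsilon$, there are an environment $\rho\in\mathsf{Env}(\Gamma)(c)$, a morphism $a:\Gamma\to Fc$, and variables $x_v$ such that $a\circ|\rho|=\mathrm{id}$ and $\rho_{x_v}=v$ for all $v\in V(c)$.

The classes $[(\mathsf{var}\,v)\circ a,\rho]$ and $[q_{x_v},\rho]$ have the same image under $\varepsilon$, so they agree. After refining $(\Gamma,\rho)$ finitely many times, we have $(\mathsf{var}\,v)\circ a=q_{x_v}$ for all $v$. Then $a$ and $v\mapsto x_v$ define a morphism into the standard pair of $\Gamma$, and $\rho$ defines a retraction.

By Yoneda, the standard pairs form a full subcategory equivalent to $\mathbf{Ren}^{\mathrm{op}}$. For the second assertion it thus suffices to split idempotents in $\mathbf{Ren}$.

We factor every renaming as $ab$, with $a$ surjective and $b$ injective on variables, by induction on its codomain. The empty codomain is immediate. Consider $(ab,x):\Theta\to\Gamma.A$, where $b:\Theta\to\Delta$.

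- If $x$ is not of the form $y[b]$, factor through $(b,x):\Theta\to\Delta.Aa$.
- If $x=y[b]$, then $\partial q_yb=Aab$. The hypothesis gives $\partial q_y=Aa$, and we use $(a,y)$ and $b$.

In such a factorization $a$ is monic and $b$ is epic. If $ab$ is idempotent, then $abab=ab$ gives $ba=1$. ∎

### A.4 Functions and booleans

*Proof of Theorem 10.* Both sufficiency claims follow from Corollary 12.

For necessity, we use normalization for $\mathcal T_{\Pi,\mathsf{Bool}}$. It is obtained from Appendix B by omitting $\mathsf{If}$, $\mathsf G$ and $\mathsf{eq}$, and does not depend on the present theorem. Every type has the form $A_1\to\dots\to A_n\to\mathsf{Bool}$ and has a closed inhabitant. Every boolean term is exactly one of $\mathsf{true}$, $\mathsf{false}$, or neutral. A neutral is obtained from a head variable by applications and boolean eliminations.

Given a presheaf $H$, we construct a displayed version of the exceptional model of Pédrot and Tabareau [12]. A displayed type over $A$ consists of a family $A_p$ over the terms of $A$ and maps $\mathsf{raise}_A(a):H\to A_p(a)$. Displayed terms are elements of $A_p(a)$. Put
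$$\begin{aligned}
(\Pi^\bullet A^\bullet B^\bullet)_p(f)&=\prod_a\prod_{a^\bullet\in A_p(a)}(B^\bullet a^\bullet)_p(\mathsf{app}\,f\,a),\\
\mathsf{Bool}_p(b)&=[b=\mathsf{true}]+[b=\mathsf{false}]+H.
\end{aligned}$$
Raising is pointwise at $\Pi$, and is the third injection at $\mathsf{Bool}$. Displayed abstraction and application are those of the internal language. The eliminator selects the corresponding branch on the first two summands, and raises $h$ in the motive on $h\in H$. The equations hold by construction.

(1) Take $H=\varnothing$. A section shows that every boolean in $Fc$ is $\mathsf{true}$ or $\mathsf{false}$. Any variable of $Fc$, applied to closed arguments, would give a neutral boolean. Hence $Fc=\diamond$.

(2) Take $H=V$ and $\mathsf{var}^\bullet(v,A^\bullet)=\mathsf{raise}_A(\mathsf{var}\,v)(v)$. Let $s$ compute. Say that $a:A$ *raises* $h$ if $s(a)=\mathsf{raise}_{sA}(a)(h)$. If a function raises $h$, so do its applications. If a boolean raises $h$, so do its eliminations. Hence a neutral in $Fc$ with head $x$ raises $e_{c,x}$.

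Let $v\in V(c)$. Applying $\mathsf{var}\,v$ to closed arguments gives a boolean $b$ that raises $v$. Since $s(b)$ lies in the third summand, $b$ is neutral. It therefore also raises some $e_{c,x}$, and $v=e_{c,x}$.

Distinct variables are distinct terms by normalization, so $x\mapsto e_{c,x}$ is a bijection. Transporting the restriction maps of $V$ along these bijections makes each $Ff$ a renaming, functorially in $f$. This defines $K$. ∎

### A.5 Dependence on set theory

*Proof of Proposition 11.* Take three closed representable sorts $O,X,Y$ and operations
$$\begin{gathered}
0:X,\qquad \mathsf{suc},\mathsf{pred}:X\to X,\qquad y_0:Y,\\
d:(X\to Y)\to Y,\qquad e:(Y\to X\to X)\to X\to X,
\end{gathered}$$
with $\mathsf{pred}(\mathsf{suc}\,x)=x$. Add three operations that produce an element of $O$ from the respective premises
$$\mathsf{suc}\,x=0,\qquad f\,x=d\,f,\qquad \forall x.\ g\,y\,x=e\,g\,x.$$
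Finally, add equations saying that, given an element of $O$, any two elements of any one of the three sorts are equal.

Let $F$ select the context $O$. Pullback to $\mathcal T/O$ preserves finite limits and pushforwards, and sends the three sorts to terminal objects. It therefore sends every object to a terminal object. Thus $N_F$ is constant at $1$.

A displayed model without context extensions over $F$ is consequently an interpretation of the signature in sets. By Lemma 3, a section is an element of its set $O$.

In an interpretation with $O=\varnothing$, the set $X$ is infinite and $Y$ is nonempty. The operations $d$ and $e$ show that there is no surjection $X\to Y$ and no surjection $Y\to X^X$. Hence
$$\aleph_0\le|X|<|Y|<2^{|X|}.$$
Conversely, for sets of these cardinalities, choice supplies all the operations with $O=\varnothing$. So a model without a section exists exactly when the generalized continuum hypothesis fails. ∎

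### A.6 Methods over the displayed inserter

For a pair $(N,V)$ and a displayed model $M$, let $\mathcal I$ be the category of pairs $(\Gamma,\theta)$ with $\theta:\mathsf{Env}\,\Gamma\to M\Gamma$ over $N\Gamma$. Its morphisms are the renamings that commute with the maps $\theta$. For $(N_J,\mathsf{Var})$, this is the displayed inserter of [1].

Suppose that, for every $(\Gamma,\theta)$ and every type $A$ over $\Gamma$, we have a map $\mu_{\theta,A}:\mathsf{Env}(\Gamma.A)\to M\mathsf{Tm}$. Assume that $\mu_{\theta,A}(\rho,v)$ lies over $\mathsf{var}\,v$ and has type $A\cdot\theta\rho$. Assume also that
$$\mu_{\theta',Ar}(\rho,v)=\mu_{\theta,A}(r\rho,v)$$
for every $r:(\Delta,\theta')\to(\Gamma,\theta)$ in $\mathcal I$.

Define $\theta_\Gamma$ recursively by $\theta_{\Gamma.A}(\rho,v)=(\theta_\Gamma\rho,\mu_{\theta_\Gamma,A}(\rho,v))$. Projections are then morphisms of $\mathcal I$, which gives
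$$q_x\cdot\theta_\Delta\rho=\mu_{\theta_\Delta,\partial q_x}(\rho,\rho_x).$$

Every renaming is a morphism of $\mathcal I$, by induction on its codomain. Indeed, for $(r,x):\Delta\to\Gamma.A$, the induction hypothesis for $r$ turns the right-hand side into $\mu_{\theta_\Gamma,A}(r\rho,\rho_x)$, as required. Formula (4) now defines a morphism $Q\to M$ over $N$. When $V$ is a basis, it gives a section of $M$.

## B Normalization

We prove Theorem 13. The displayed model adapts those of [9] and [1, Appendix D], and we deduce uniqueness from stability as in [1].

### B.1 Normal forms

Raw normal types, neutrals and normal terms are generated by
$$\begin{aligned}
\tau,\sigma&::=\mathsf{Bool}\mid\mathsf G\mid\Pi(\tau,\sigma)\mid\mathsf{If}(n,\tau,\tau'),\\
n&::=x\mid\mathsf{app}(\tau,\sigma,n,u)\mid\mathsf{elim}(\sigma,u,u',n)\mid\mathsf{eq}(\tau,u,u'),\\
u&::=\mathsf{lam}(\tau,\sigma,u)\mid\mathsf{true}\mid\mathsf{false}\mid\mathsf{ne}(\tau,n)\mid\mathsf{alg}(w).
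\end{aligned}$$
Here $x$ is a de Bruijn index, and $w$ belongs to the free $\mathbb A$-algebra on the raw neutrals. Each argument written $\sigma$, and the body of $\mathsf{lam}$, binds one variable.

We define inductively when an expression *denotes* a type or term in $\Gamma$. An index in range denotes its variable. A constructor denotes the result of the corresponding operation when its subexpressions denote well-typed arguments for that operation.

For example, $\mathsf{app}(\tau,\sigma,n,u)$ denotes $\mathsf{app}\,f\,a$ when $\tau$ denotes $A$, $\sigma$ denotes $B$ in $\Gamma.A$, $n$ denotes $f:\Pi\,A\,B$, and $u$ denotes $a:A$. Three clauses are special:

- The clause for $\mathsf{eq}(\tau,u,u')$ also requires $u\neq u'$.
- The expression $\mathsf{ne}(\tau,n)$ denotes $a:A$ when $n$ denotes $a$, $\tau$ denotes $A$, and $\tau$ has the form $\mathsf{Bool}$ or $\mathsf{If}(\dots)$.
- For a term $t$ of $\mathbb A$, the expression $\mathsf{alg}(t(n_1,\dots,n_k))$ denotes $t(a_1,\dots,a_k)$ when each $n_i$ denotes $a_i:\mathsf G$.

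A *normal form* of a type or term is an expression $\tau$ or $u$ that denotes it.

**Lemma 18.**

1. *Weakenings act injectively on expressions and preserve denotation.*
2. *An expression denotes at most one type or typed term in a given context.*
3. *If the equational theory of $\mathbb A$ is decidable, so is equality of expressions.*

*Proof.* (1) Functions $\mathbb N\to\mathbb N$ act functorially on free indices. A weakening $\Delta\to\Gamma$ gives an injection $\mathbb N\to\mathbb N$, by sending $|\Gamma|+i$ to $|\Delta|+i$ outside the context. This injection has a left inverse, so its action is injective. It therefore preserves the side condition $u\ne u'$. Preservation of denotation follows by induction.

(2) Use induction on the maximum height of two derivations. Every constructor other than $\mathsf{alg}$ records all the arguments of its operation, so those cases are immediate.

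Suppose that $t(n_1,\dots,n_k)=t'(n_{k+1},\dots,n_l)$ in the free algebra, with $n_i$ denoting $a_i$. Then $t=t'$ is a consequence of $\mathbb A$ once we identify the variables $i,j$ for which $n_i=n_j$. By induction, $n_i=n_j$ implies $a_i=a_j$. The equation therefore holds for the $a_i$.

(3) Compare representing trees recursively. At $\mathsf{alg}$, first decide the equalities between the finitely many neutrals involved. Then replace them by variables and decide the resulting equation of $\mathbb A$. ∎

### B.2 The normalization displayed model

We work internally to $\mathbf{Psh}(\mathbf{Wk})$. Write $\mathsf{Ne}(a)$ and $\mathsf{Nf}(a)$ for the neutrals and normal terms denoting $a$. By Lemma 18(1), both equality and inequality of expressions are stable under restriction. We can thus distinguish these two cases internally.

Suppose that $g$ assigns an expression to each variable of type $A$. At stage $\Gamma$, let $\mathsf{fresh}\,x.\,g(x)$ be its value on the last variable of $\Gamma.A$. This is natural, because every weakening $r:\Delta\to\Gamma$ extends to a weakening $\Delta.Ar\to\Gamma.A$ preserving the last variable. If each $g(x)$ denotes $B[x]$, then $\mathsf{fresh}\,x.\,g(x)$ denotes $B$ in $\Gamma.A$.

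A displayed type $A^\bullet$ over $A$ consists of a normal form $\mathsf{nf}(A^\bullet)$ of $A$, a family $A_p$ over the terms of $A$, and maps
$$\mathsf{Ne}(a)\xrightarrow{\ \uparrow_{A^\bullet}\ }A_p(a)\xrightarrow{\ \downarrow_{A^\bullet}\ }\mathsf{Nf}(a).$$
A displayed term over $a$ is an element of $A_p(a)$.

**Functions.** Put $\tau=\mathsf{nf}(A^\bullet)$ and $\sigma=\mathsf{fresh}\,x.\,\mathsf{nf}(B^\bullet(\uparrow x))$. The type $\Pi^\bullet A^\bullet B^\bullet$ has normal form $\Pi(\tau,\sigma)$. Its family, abstraction and application are as in Appendix A.4. Define
$$\begin{aligned}
(\uparrow n)(a^\bullet)&=\ \uparrow_{B^\bullet a^\bullet}\mathsf{app}(\tau,\sigma,n,\downarrow a^\bullet),\\
\downarrow f^\bullet&=\mathsf{lam}\bigl(\tau,\sigma,\mathsf{fresh}\,x.\downarrow_{B^\bullet(\uparrow x)}f^\bullet(\uparrow x)\bigr).
\end{aligned}$$
The last expression denotes $f$ by the $\eta$-rule.

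**Booleans.** The normal type is $\mathsf{Bool}$, and
$$\mathsf{Bool}_p(b)=[b=\mathsf{true}]+[b=\mathsf{false}]+\mathsf{Ne}(b).$$
The map $\uparrow$ is the third injection. The map $\downarrow$ returns $\mathsf{true}$, $\mathsf{false}$ or $\mathsf{ne}(\mathsf{Bool},n)$ respectively.

Both eliminators select the corresponding branch on the first two summands, so their equations hold. On a neutral $n$, the dependent eliminator returns
$$\uparrow_{P^\bullet(\uparrow n)}\mathsf{elim}\bigl(\mathsf{fresh}\,x.\,\mathsf{nf}(P^\bullet(\uparrow x)),\downarrow t^\bullet,\downarrow f^\bullet,n\bigr).$$
On a neutral $n$, the large eliminator returns the displayed type with normal form $\tau=\mathsf{If}(n,\mathsf{nf}(A^\bullet),\mathsf{nf}(B^\bullet))$ and family $\mathsf{Ne}$. Its map $\uparrow$ is the identity, and its map $\downarrow$ is $\mathsf{ne}(\tau,-)$.

**The algebra.** The normal type is $\mathsf G$, and $\mathsf G_p(a)$ consists of those $w$ for which $\mathsf{alg}(w)$ denotes $a$. The map $\uparrow$ includes the generators, and $\downarrow w=\mathsf{alg}(w)$. The operations are inherited from the free algebra, so they satisfy the equations of $\mathbb A$.

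**The equality test.** If $\downarrow a^\bullet=\ \downarrow b^\bullet$, then $a=b$ by Lemma 18(2). Hence $\mathsf{eq}_A\,a\,b=\mathsf{true}$, and $\mathsf{eq}^\bullet$ returns $\mathsf{true}^\bullet$. Otherwise it returns
$$\uparrow\mathsf{eq}(\mathsf{nf}(A^\bullet),\downarrow a^\bullet,\downarrow b^\bullet).$$
The equation $\mathsf{eq}^\bullet a^\bullet a^\bullet=\mathsf{true}^\bullet$ holds by the first case.

### B.3 Normalization

Take the total method $\mathsf{var}^\bullet(x,A^\bullet)=\ \uparrow_{A^\bullet}x$. Corollary 12 gives a section $s$ that computes. Every type $A$ and term $a:A$ then has a normal form:
$$\mathsf{norm}(A)=\mathsf{nf}(sA),\qquad\mathsf{norm}(a)=\ \downarrow_{sA}s(a).$$

Let $B$ be a type or term in $\Gamma.A$, viewed as a binder at stage $\Gamma$. Write $p:\Gamma.A\to\Gamma$ for the projection and $z$ for the last variable. Equation (2), naturality along $p$, and $s(q_z)=\ \uparrow z$ give
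$$s_\Gamma(B)[p](\uparrow z)=s_{\Gamma.A}(B).\tag{5}$$

### B.4 Stability of normalization

**Lemma 19.** *If $\tau$ denotes $A$, then $\mathsf{norm}(A)=\tau$. If $n$ denotes $a:A$, then $s(a)=\ \uparrow_{sA}n$. If $u$ denotes $a$, then $\mathsf{norm}(a)=u$.*

*Proof.* Use simultaneous induction on the derivations. The constants are immediate, and the case of variables is the computation rule of $s$.

- For $\Pi$ and $\mathsf{lam}$, equation (5) identifies each use of $\mathsf{fresh}$ with normalization in the extended context. The induction hypotheses then apply.
- For $\mathsf{If}(n,\tau,\tau')$, the induction hypothesis for $n$ selects the neutral case of the large eliminator. Its normal form is $\mathsf{If}(n,\tau,\tau')$ by the other two hypotheses.
- For $\mathsf{app}$, the hypotheses together with (2) and (5) give
$$s(\mathsf{app}\,f\,a)=(\uparrow n)(sa)=\ \uparrow_{s(B[a])}\mathsf{app}(\tau,\sigma,n,u).$$
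- For $\mathsf{elim}(\sigma,u,u',n)$, the hypothesis for $n$ selects the neutral case. The motive normalizes to $\sigma$ by (5). By (2), the branches are reified at $s(P[\mathsf{true}])$ and $s(P[\mathsf{false}])$, giving $u$ and $u'$, and the result is reflected at $s(P[b])$.
- For $\mathsf{eq}(\tau,u,u')$, the arguments reify to $u$ and $u'$. These are distinct, so $\mathsf{eq}^\bullet$ returns $\uparrow\mathsf{eq}(\tau,u,u')$.
- For $\mathsf{ne}(\tau,n)$, the type $sA$ is either $\mathsf{Bool}^\bullet$ or, by the hypotheses for the subexpressions of $\tau$, the neutral case of the large eliminator with normal form $\tau$. In both cases $\downarrow\uparrow n=\mathsf{ne}(\tau,n)$.
- For $\mathsf{alg}$, the section preserves the operations of $\mathbb A$, so $s(t(a_1,\dots,a_k))=t(n_1,\dots,n_k)$. ∎

*Proof of Theorem 13.* Normal forms exist by Appendix B.3 and are unique by Lemma 19. By Lemma 18(2), two types or terms are equal exactly when their normal forms are equal.

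Suppose that the equational theory of $\mathbb A$ is decidable. Since $\mathcal T_{\mathbb A}$ is finitely presented, its judgments are recursively enumerable. By Lemma 18(3), so is denotation. We can therefore find the normal forms of two well-formed types or terms by enumeration, and then compare them.

Conversely, in the context $x_1,\dots,x_k:\mathsf G$, the term $t(x_1,\dots,x_k)$ has normal form $\mathsf{alg}(t(x_1,\dots,x_k))$. Two such terms are thus equal exactly when their equality is a consequence of $\mathbb A$. ∎
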